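\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assum}{Assumption}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\U}{\mathfrak{U}}

\title{On semi-simple automorphisms of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of perfect complex Lie algebras $\g$ that includes the semi-simple ones, Tikaradze defined a homomorphism from $\Aut(\U\g)$ to the automorphism group of $\g$ over the reduction of $\C$ modulo the infinitely large prime. He proved that its kernel has no nontrivial semi-simple elements, and deduced that finite subgroups of $\Aut(\U\g)$ embed in $\Aut(\g)$. We give a short, self-contained proof of this theorem. It needs neither Hochschild cohomology, nor the Skolem--Noether theorem, nor the center of $\U\g$ in characteristic $p$.
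\end{abstract}

\maketitle

\section*{Introduction}

How far can the automorphisms of an enveloping algebra $\U\g$ be from those of the Lie algebra $\g$? Wild automorphisms exist already for $\mathfrak{sl}_2$ \cite{J}, but finite groups of automorphisms are much more constrained. Their fixed rings were studied by Alev and Polo \cite{AP}, and Fleury \cite{F} showed that each finite subgroup of $\Aut(\U\mathfrak{sl}_2)$ can be conjugated into $\Aut(\mathfrak{sl}_2)$. In arbitrary rank, Tikaradze \cite{T1} proved that finite subgroups of $\Aut(\U\g)$ embed in $\Aut(\g)$. His argument is used again in \cite{T3}, and related results for other quantizations appear in \cite{T4}. The purpose of this paper is to simplify the proof.

The theorem is stated in terms of the ring
$$\C_\infty=\varinjlim_{S}\Big(\prod_p S/pS\Big/\bigoplus_p S/pS\Big)$$
of Belov-Kanel and Kontsevich \cite{BK}, where $S$ runs over the finitely generated subrings of $\C$ and $p$ over the primes. This ring is nonzero, because each $S$ has $S/pS\ne0$ for almost all $p$. Let $\Fr_\infty:\C\to\C_\infty$ be the homomorphism $s\mapsto(s^p)_p$. Extending scalars along it gives a Lie algebra $\g_{\C_\infty}=\g\otimes_{\C,\Fr_\infty}\C_\infty$ and a homomorphism
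$$\Fr_\infty^*:\Aut(\g)\to\Aut(\g_{\C_\infty}).$$
The Frobenius twist in $\g_{\C_\infty}$ is implicit in \cite{T1}, and it makes no difference when $\g$ is defined over $\mathbb{Q}$. Our hypotheses are those of \cite{T1}. They hold for all semi-simple Lie algebras.

\begin{assum}\label{A}
The Lie algebra $\g$ has zero center and is the Lie algebra of a connected complex algebraic group $G$. We have $(\Sym\g)^\g=\C[f_1,\dots,f_n]$ for a homogeneous regular sequence $f_1,\dots,f_n$ in $\Sym\g$. The quotient $A=\Sym\g/(f_1,\dots,f_n)$ is a normal domain, and $\Spec A$ contains an open $G$-orbit.
\end{assum}

For perfect $\g$ satisfying Assumption \ref{A}, a canonical homomorphism
$$D:\Aut(\U\g)\to\Aut(\g_{\C_\infty})$$
is defined in \cite{T1}. We construct the same map from scratch in Section \ref{sD}. An automorphism is called semi-simple if it is diagonalizable as a linear operator.

\begin{theorem}[{\cite[Theorem 1]{T1}}]\label{main}
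Suppose that $\g$ is perfect and satisfies Assumption \ref{A}. Then the identity is the only semi-simple automorphism in $\ker D$, and $D$ agrees with $\Fr_\infty^*$ on $\Aut(\g)$. Furthermore, every finite subgroup of $\Aut(\U\g)$ is isomorphic to a subgroup of $\Aut(\g)$.
\end{theorem}

As in \cite{T1}, we pass to the quotient $B$ of $\U\g$ by the augmentation ideal of its center, and then to the center of $B$ modulo $p$. One has to see that a semi-simple automorphism survives both steps. For the first step, \cite{T1} uses linear independence of certain classes in $\mathrm{HH}^2(B)$. We use only the equality $\g=[\g,\g]$ and the freeness of $\U\g$ over its center (Proposition \ref{lift}). For the second step, \cite{T1} uses the Skolem--Noether theorem in a division ring of fractions. We compare degrees in a single equation (Proposition \ref{degree}), which does not even require semi-simplicity. The construction of $D$ also becomes shorter, since we compute inside $B$ throughout. This removes the description of the center of $\U\g$ modulo $p$, the study of its Poisson ideals, and the use of differential operators on $G$.

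\begin{remark}
The definition of $D$, the overall strategy, and the ideas of Lemmas \ref{inv} and \ref{ss} come from \cite{T1}. Lemma \ref{KR} is a formula of Kac and Radul \cite{KR}, and our proof of it is a version of the calculation in \cite[Lemma 3]{T2}. Proposition \ref{degree} adapts a degree argument known for Weyl algebras; see the proof of injectivity of the restriction map in \cite{B}, and compare \cite[Lemma 3]{BK}. None of these results is assumed below.
\end{remark}

From now on $\g$ is as in Theorem \ref{main}. We write $Z(E)$ for the center of an algebra $E$, and $M_p$ for $M/pM$. Degrees and symbols refer to the PBW filtration.

\section{Lemmas on reduction modulo $p$}

Put $U=\U\g$ and $\fa=\g U$. Let $g_i\in\fa$ be the symmetrization of $f_i$, so that $Z(U)=\C[g_1,\dots,g_n]$. Set
$$\fz=Z(U)\cap\fa,\qquad I=\fz U,\qquad B=U/I.$$
Since the $f_i$ form a homogeneous regular sequence, any homogeneous lift of a basis of $A$ is a basis of $\Sym\g$ over $\C[f_1,\dots,f_n]$. Symmetrizing such a basis, we obtain a basis $\{1\}\cup\{e_j\}$ of $U$ over $Z(U)$, and we find that
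\begin{equation}\label{free}
U=Z(U)\oplus\bigoplus_j Z(U)e_j,\qquad e_j\in\fa,\qquad \gr B=A.
\end{equation}
As $\g$ has zero center, $\deg f_i\ge2$ for all $i$. Thus the degree one part of $A$ is $\g$.

Choose a finitely generated subring $S\subset\C$ over which $G$, the $f_i$ and the $g_i$ are defined. We take the model of $G$ to be smooth, with Lie algebra $\g_S$ free on a basis $x_1,\dots,x_l$. Put
$$A_S=\Sym\g_S/(f_1,\dots,f_n),\qquad B_S=\U\g_S/(g_1,\dots,g_n).$$
A subscript $R$ denotes base change to a commutative $S$-algebra $R$, and a subscript $p$ denotes the case $R=S_p$. Let $r=\dim A$. Since there is an open orbit, the matrix $([x_i,x_j])$ has an $r\times r$ minor $\mu$ that is nonzero in $A$. After inverting an element of $S$, we have the following.
\begin{enumerate}
\item[(a)] Every homogeneous component of $A_S$ is a free $S$-module.
\item[(b)] For every homomorphism from $S$ to an algebraically closed field $k$, the ring $A_k$ is a normal domain of dimension $r$, and $\mu\neq0$ in $A_k$.
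\end{enumerate}
Here (a) is generic freeness \cite[Theorem 14.4]{E}, and it gives $\dim A_k=r$. Integrality and normality spread from the geometric generic fiber to the geometric fibers over a dense open set \cite[9.7.7, 9.9.4]{EGA}. To keep $\mu$ nonzero, invert one of its nonzero coordinates. Both properties persist when $S$ is enlarged.

The surjection $A_S\to\gr B_S$ is injective, because by (a) its composite with $\gr B_S\to\gr B=A$ is injective. Therefore $B_S$ is a free $S$-submodule of $B$, and $\gr B_R=A_R$ for every $R$.

If $R$ has prime characteristic $p$, let $A_R^{(1)}$ and $\g_R^{(1)}$ be the base changes of $A_S$ and $\g_S$ along the map $S\to R$, $s\mapsto s^p$. We have an $R$-algebra homomorphism
$$F:A_R^{(1)}\to A_R,\qquad a\otimes t\mapsto ta^p.$$

\begin{lemma}\label{inv}
The map $F$ is injective, and its image is the algebra of $\g_R$-invariants in $A_R$. In particular, $A_R$ has no nonzero invariants in degrees $1,\dots,p-1$.
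\end{lemma}

\begin{proof}
First let $R=k$ be an algebraically closed field. Then $F$ is injective, and its image is the subring $A_k^p$ of $p$-th powers, which are invariant. Let $K$ be the fraction field of $A_k$. The space of $k$-derivations of $K$ has dimension $r$ over $K$, so it is spanned by the $\ad x_i$, as $\mu\ne0$. An invariant is thus killed by all $k$-derivations, and so lies in $K^p$. By normality it lies in $A_k^p$.

In general, we need exactness of the complex
$$0\to A_R^{(1)}\xrightarrow{F}A_R\xrightarrow{(\ad x_i)}A_R^{\oplus l},$$
and we may assume that $R$ is local. In each degree of $A_R$ this is a complex of finite free modules. It is therefore the direct sum of a split exact complex and a complex whose differentials vanish over the residue field. By the first case, the latter summand is zero at the first two terms.
\end{proof}

For the rest of this section $p>\max_i\deg f_i$. The Lie algebra $\g_p$ is restricted, since it is the Lie algebra of a group scheme in characteristic $p$. Hence
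$$\xi(x)=x^p-x^{[p]},\qquad x\in\g_p,$$
is central in $B_p$, and $\xi$ is additive with $\xi(sx)=s^p\xi(x)$. So it extends to an $S_p$-algebra homomorphism $\xi:\Sym\g_p^{(1)}\to Z(B_p)$. Let $\fn_p=Z(B_p)\cap\g_pB_p$ be the augmentation ideal of $Z(B_p)$. The symbol of a central element is invariant, so by Lemma \ref{inv} a central element of degree less than $p$ is a scalar. Consequently,
\begin{equation}\label{unique}
\xi(x)\text{ is the only element of $\fn_p$ of degree $\le p$ with degree $p$ part }x^p.
\end{equation}

The algebra $Z(B_p)$ carries the $S_p$-bilinear Poisson bracket
$$\{a,b\}=\tfrac1p[\tilde b,\tilde a]\bmod p,$$
where $\tilde a,\tilde b\in B_S$ are any lifts of $a,b$. This bracket takes values in $\fn_p$ and is preserved by all automorphisms of $B_S$. (The sign is opposite to that in \cite{T1}, which has no effect on $D$.)

\begin{lemma}\label{KR}
For all $x,y\in\g_p$ we have $\{\xi(x),\xi(y)\}=\xi([x,y])$.
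\end{lemma}

\begin{proof}
Lift $x,y$ to $\g_S$, and let $\hat x,\hat y\in\g_S$ be lifts of $x^{[p]},y^{[p]}$. Put $Y=y^p-\hat y\in B_S$ and $\partial=\ad x$. We have $\partial Y\in pB_S$ and $x^pY=\sum_j\binom pj\partial^j(Y)x^{p-j}$. Therefore
$$[x^p-\hat x,Y]\equiv w:=\partial^pY-[\hat x,Y]\pmod{p^2}.$$
The element $w$ has degree at most $p$, and its degree $p$ part is $\partial^p(y^p)-py^{p-1}[\hat x,y]\in A_S$. By the Leibniz rule,
$$\partial^p(y^p)=\sum_{a_1+\dots+a_p=p}\frac{p!}{a_1!\cdots a_p!}\,\partial^{a_1}y\cdots\partial^{a_p}y\equiv py^{p-1}\partial^py+p!\,(\partial y)^p\pmod{p^2}.$$
Indeed, apart from $(1,\dots,1)$ and the permutations of $(p,0,\dots,0)$, each tuple has coefficient divisible by $p$, and its $p$ distinct cyclic shifts contribute equal terms. Now $\partial^py\equiv[\hat x,y]$ and $(p-1)!\equiv-1$ modulo $p$. Thus $\{\xi(x),\xi(y)\}=-w/p \bmod p$ has degree at most $p$ and degree $p$ part $[x,y]^p$. Apply \eqref{unique}.
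\end{proof}

\begin{lemma}\label{center}
The map $\xi$ induces an isomorphism of Poisson algebras $A_p^{(1)}\cong Z(B_p)$, which carries the ideal of positive degree elements onto $\fn_p$. In particular, $\xi$ identifies the Lie algebras $\g_p^{(1)}$ and $\fn_p/\fn_p^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{KR}, $\xi:\Sym\g_p^{(1)}\to Z(B_p)$ is a Poisson homomorphism. So it is equivariant for $\g_p^{(1)}$, acting on both sides through the bracket. Let $Z_d$ be the image of the polynomials of degree at most $d$. If $h$ is homogeneous of degree $d$, with class $\bar h\in A_p^{(1)}$, then $\xi(h)$ has degree at most $pd$ and degree $pd$ part $F(\bar h)$. By Lemma \ref{inv}, $F$ is injective and the symbol of every central element has this form. Induction on degree now gives $Z(B_p)=\bigcup_dZ_d$, and
\begin{equation}\label{graded}
Z_d/Z_{d-1}\cong\big(A_p^{(1)}\big)_d\quad\text{as $\g_p^{(1)}$-modules.}
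\end{equation}
For $0<d<p$ the right side has no nonzero invariants. This is Lemma \ref{inv} for the ring $S_p$, regarded as an $S$-algebra through $s\mapsto s^p$. Hence the invariant $\xi(f_i\otimes1)\in Z_{p-1}$ is a scalar. It lies in $\fn_p$, so it is zero. Thus $\xi$ factors through $A_p^{(1)}$, and the induced map is bijective by \eqref{graded}. It respects the augmentations, which gives the remaining claims.
\end{proof}

\section{The homomorphisms $\tilde D$ and $D$}\label{sD}

Because $\g$ is perfect, the augmentation is the only algebra homomorphism from $U$ to $\C$, and the same holds for $B$. So automorphisms of either algebra preserve the augmentation. In particular, automorphisms of $U$ preserve $\fa$, $\fz$ and $I$, and we get a homomorphism $\Aut(U)\to\Aut(B)$.

Let $\phi\in\Aut(B)$, and enlarge $S$ so that $\phi^{\pm1}(x_i)\in B_S$ for all $i$. For large $p$, the automorphism $\phi$ acts on $Z(B_p)$, preserving the bracket and $\fn_p$. By Lemma \ref{center} it induces a Lie algebra automorphism $\tilde D_p(\phi)$ of $\fn_p/\fn_p^2=\g_p^{(1)}$. Its matrix $(d_{ij})$, with entries in $S_p$, is determined by
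\begin{equation}\label{matrix}
\phi(\xi(x_j))\equiv\sum_id_{ij}\,\xi(x_i)\pmod{\fn_p^2}.
\end{equation}
Taken over all large $p$, these matrices define an automorphism $\tilde D(\phi)$ of $\g_{\C_\infty}$. Relation \eqref{matrix} survives enlarging $S$, and any two models agree over a larger ring. So we have a canonical homomorphism $\tilde D:\Aut(B)\to\Aut(\g_{\C_\infty})$. The map $D$ is its composite with $\Aut(U)\to\Aut(B)$.

If $\phi\in\Aut(\g)$, then $\phi(\xi(x))=\xi(\phi(x))$ by \eqref{unique}. Hence the $d_{ij}$ are the $p$-th powers of the matrix entries of $\phi$. This proves that $D=\Fr_\infty^*$ on $\Aut(\g)$.

\section{The proof of Theorem \ref{main}}

The following observation will be used twice.

\begin{lemma}\label{ss}
Let $\phi$ be a semi-simple automorphism of an algebra $E$ over a field, and let $J$ be a $\phi$-stable ideal with $\bigcap_mJ^m=0$. If $\phi$ is the identity on $E/J$ and on $J/J^2$, then $\phi=\Id$.
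\end{lemma}

\begin{proof}
The automorphism $\phi$ is the identity on every $J^m/J^{m+1}$, $m\geq0$. Each eigenvector has a nonzero class in one of these quotients, so its eigenvalue is $1$.
\end{proof}

\begin{proposition}\label{lift}
A semi-simple automorphism $\phi$ of $U$ that induces the identity on $B$ is the identity.
\end{proposition}

\begin{proof}
For $x,y\in\g$, the elements $\phi(x)-x$ and $\phi(y)-y$ lie in $I\subset\fa$. Hence
$$\phi([x,y])-[x,y]\in\fa I+I\fa=\fz\fa.$$
Since commutators span $\g$, it follows that $\phi$ is the identity on $U/\fz\fa$. By \eqref{free} we have $\fz\fa=\fz^2\oplus\bigoplus_j\fz e_j$, and therefore
$$\phi(g_i)-g_i\in Z(U)\cap\fz\fa=\fz^2\subset I^2.$$
The $g_i$ generate the $B$-module $I/I^2$, so $\phi$ is the identity on it. Also $\bigcap_mI^m=\bigcap_m\fz^mU=0$ by \eqref{free}. Apply Lemma \ref{ss}.
\end{proof}

\begin{proposition}\label{degree}
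Let $S_p\to k$ be a homomorphism to an algebraically closed field. Let $\psi$ be a $k$-algebra endomorphism of $B_k$ that preserves the augmentation and fixes $\xi(x_1),\dots,\xi(x_l)$. Then $\psi=\Id$.
\end{proposition}

\begin{proof}
Put $u_i=\psi(x_i)$ and $d=\max(1,\deg u_1,\dots,\deg u_l)$. The hypothesis reads
$$u_i^p-x_i^p=\psi\big(x_i^{[p]}\big)-x_i^{[p]},$$
and the right side has degree at most $d$. Recall that $\gr B_k=A_k$ is a domain. If $d>1$, the left side has degree $pd$ for some $i$, which is impossible. So $d=1$, and $u_i\in\g_k$ because $u_i$ has augmentation zero. The degree $p$ part of the equation is then $(u_i-x_i)^p=0$ in $A_k$. Hence $u_i=x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The restriction of $D$ to $\Aut(\g)$ was computed in Section \ref{sD}. Let $\phi\neq\Id$ be a semi-simple automorphism of $U$. We claim that
\begin{equation}\label{unit}
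\text{the matrix entries of $D(\phi)-\Id$ generate the unit ideal of $\C_\infty$.}
\end{equation}
In particular, this gives $D(\phi)\ne\Id$.

The induced automorphism of $B$, also written $\phi$, is semi-simple, and it is nontrivial by Proposition \ref{lift}. Enlarge $S$ so that $\phi$ is defined over $S$, each $x_i$ is a sum of eigenvectors in $B_S$ with eigenvalues in $S$, and some coordinate of some $\phi(x_i)-x_i$ in a basis of $B_S$ is a unit. Let $p$ be large, and let $S_p\to k$ be any homomorphism to an algebraically closed field. The resulting automorphism $\phi_k$ of $B_k$ is nontrivial. It is semi-simple, since products of eigenvectors span $B_k$.

Let $E\subset B_k$ be the $k$-subalgebra generated by the $\xi(x_i)$, and let $J$ be the ideal they generate in $E$. By Lemma \ref{center}, these are the $k$-spans of the images of $Z(B_p)$ and $\fn_p$. So both are $\phi_k$-stable, and $E/J=k$. As $E$ is a commutative Noetherian domain, Krull's intersection theorem gives $\bigcap_mJ^m=0$. Suppose that $\tilde D_p(\phi)$ becomes the identity over $k$. Then $\phi_k$ is the identity on $J/J^2$ by \eqref{matrix}, hence on $E$ by Lemma \ref{ss}, hence on $B_k$ by Proposition \ref{degree}. This is a contradiction. Thus no maximal ideal of $S_p$ contains all $l^2$ entries of $\tilde D_p(\phi)-\Id$. Writing $1$ as a linear combination of these entries for each large $p$, we obtain \eqref{unit}.

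Finally, let $K_0\subset\C$ be the countable field generated by the structure constants of $\g$. The quotient of $\C_\infty$ by a maximal ideal is a field extension of $K_0$ through $\Fr_\infty$. Its cardinality is at most that of the continuum, so it embeds in $\C$ over $K_0$. This gives a ring homomorphism $\theta:\C_\infty\to\C$ such that $\theta\circ\Fr_\infty$ is the identity on $K_0$. Applying $\theta$ to the matrix entries of $D$, we get a homomorphism
$$\Aut(\U\g)\to\Aut(\g).$$
By \eqref{unit}, its kernel contains no nontrivial semi-simple automorphism. Automorphisms of finite order are semi-simple, so this homomorphism is injective on every finite subgroup.
\end{proof}

\end{document}
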